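\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Lagrangian immersions with few double points]
{A short proof of the $h$-principle for Lagrangian immersions with few double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Ekholm, Eliashberg, Murphy and Smith on
Lagrangian immersions with nearly the least possible number of double points. It
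uses Murphy's theorem on loose Legendrians and classical results, but not the
theory of Lagrangian caps. The argument is the same in all dimensions $2n\ge6$
and needs no hypothesis on the Gromov width.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Counting double points}
Whitney's trick removes the double points of a smooth immersion in pairs. It
cannot always work for Lagrangian immersions, since by Gromov's theorem $\C^n$
contains no closed exact Lagrangian submanifold. Ekholm, Eliashberg, Murphy and
Smith \cite{EEMS} discovered that in dimension at least six this failure costs at
most one pair. The purpose of this paper is to give a simpler proof of their
theorem.

We keep the setting of \cite{EEMS}. Thus $L$ is a connected $n$-manifold,
$(X,\omega)$ is a symplectic $2n$-manifold, and immersions $f\colon L\to X$ are
proper and are embeddings outside a compact set. For self-transverse $f$, let
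$\SI(f)$ be the number of double points. If $n$ is even and $L$ is orientable,
which we call the \emph{signed case}, double points have signs and $I(f)\in\Z$ is
their sum. In the remaining, \emph{unsigned}, case $I(f)\in\Z/2$ is the parity of
$\SI(f)$. The number $I(f)$ is invariant under compactly supported regular
homotopy.

We call a Lagrangian regular homotopy $f_t$ \emph{Hamiltonian} if the closed
$1$-forms $\omega(\p_tf_t,df_t(\cdot))$ are exact; this implies the condition of
the same name in \cite{EEMS}. Since $H^1_c(\R^n)=0$ for $n>1$, a Lagrangian
regular homotopy supported in a disc of $L$ is Hamiltonian. All our homotopies
are concatenations of such.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{EEMS}}]\label{thm:main}
Let $X$ be simply connected and $n>2$. Every Lagrangian immersion
$f\colon L\to X$ is joined by a compactly supported Hamiltonian regular homotopy
to a self-transverse immersion $f_1$ with
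\[
\SI(f_1)=
\begin{cases}
1&\text{in the unsigned case, if } I(f)=1,\\
2&\text{in the unsigned case, if } I(f)=0,\\
|I(f)|&\text{in the signed case, if } (-1)^{n/2}I(f)<0,\\
|I(f)|+2&\text{in the signed case, if } (-1)^{n/2}I(f)\ge0.
\end{cases}
\]
\end{thm}

\begin{rem}\label{rem:sign}
Signs are computed with the orientation $-\omega^n$ of $X$. This is the
convention implicit in \cite{EEMS}, as explained in \cite{LS}; it gives
$I(f)=(-1)^{n/2}\chi(L)/2$ for closed $L$ in $\C^n$. With the orientation
$\omega^n$ the two inequalities must be reversed.
\end{rem}

For $n=3$ it is assumed in \cite{EEMS} that $X$ has infinite Gromov width, and
Yoshiyasu \cite{Yo} later treated compact $X$. Here $n=3$ needs no separate
attention.

\subsection*{Earlier work and the present argument}
The proof in \cite{EEMS} spends one double point to create a conical point with
loose Legendrian link. It then appeals to the theorem of Eliashberg and Murphy on
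Lagrangian caps \cite{EM}, where most of the work lies. That theorem is proved in
two stages. First the double points are arranged in pairs of equal action, by
creating many new ones and estimating their number and size; the width hypothesis
comes from this stage. Then each pair is removed by building Weinstein
cobordisms and cancelling their critical points.

We replace each stage by a short lemma in $\C^n$. In Lemma~\ref{lem:area}, the
flow of one autonomous Hamiltonian changes the area of a Whitney disc by any
amount, inside an arbitrarily small ball and without creating a double point. In
Lemma~\ref{lem:model}, an explicit Liouville field near a Whitney disc of area
zero has a skeleton of dimension at most two. A small translation takes one sheet
off the skeleton, and the lift of a contact isotopy then takes it off the other
sheet. The results we quote are Murphy's theorem on loose Legendrians, the
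Gromov--Lees theorem on Lagrangian immersions, Haefliger's isotopy theorem and
the standard neighborhood theorems. Each is stated where it is needed.

Several ideas are borrowed. The conical point, its smoothing at a small scale and
the final count come from \cite{EEMS}, where a cut-off Reeb flow is also used to
change the action along a single cone. It is the idea of \cite{EM} to surround an
isotropic Whitney disc by a Liouville ball and to unlink the boundaries of the
two sheets by looseness. Lemma~\ref{lem:area} rests on a pair of linked
Legendrians with no Reeb chord between them; Dimitroglou Rizell \cite{DR} gave
examples of this phenomenon in dimension three. Moving a Lagrangian off a
subcritical skeleton is a familiar device, see \cite{BC}.

\subsection*{Plan of the paper}
Section~\ref{sec:loose} introduces the one loose Legendrian sphere that we need.
In Section~\ref{sec:cone} we prove the two lemmas and deduce that double points
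cancel in pairs in the presence of the cone over this sphere.
Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}. Throughout, $n\ge3$.

\section{A loose Legendrian sphere}\label{sec:loose}

\subsection{The stabilized equator}
Give $\C^n$ the coordinates $z=x+iy$ and the Liouville form
$\lambda_\st=\frac12\sum(x_jdy_j-y_jdx_j)$. Let $\alpha$ be the restriction of
$\lambda_\st$ to $S^{2n-1}$, let $\ell_0\colon S^{n-1}\to S^{2n-1}$ be the
inclusion of the real unit sphere, and consider the open sector
\[
\Sigma=\{z\in\C^n: x_1<-\tfrac12|z|\}.
\]
Inside $\Sigma\cap S^{2n-1}$ choose a Darboux chart
$(\xi,\eta,\zeta)\in\R^{n-1}\times\R^{n-1}\times\R$, with contact structure
$\ker(d\zeta-\eta\,d\xi)$, in which the front of $\ell_0$ is a cusp edge with
branches $\zeta_-(\xi)\le\zeta_+(\xi)$. \emph{Stabilization}
\cite[Chapter 7]{CE} pushes the lower branch through the upper one over a small
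ball. It is a Legendrian regular homotopy $\ell_t$, $t\in\R$, supported in the
chart and independent of $t$ for $t\le0$ and for $t\ge1$. Away from the cusp edge
the branches become tangent just once. At that moment $\delta=\zeta_--\zeta_+$ has
a nondegenerate maximum in $\xi$ with value $0$, and $\p_t\delta>0$. We put
\[
\Lambda=\ell_1(S^{n-1}),\qquad\text{and, for even $n$,}\quad \sigma=-(-1)^{n/2}.
\]

\begin{lem}\label{lem:sign}
The trace $(t,x)\mapsto(t,\ell_t(x))$ in $(\R\times S^{2n-1},d(e^t\alpha))$ has
exactly one double point. It is transverse, and has sign $\sigma$ if $n$ is even.
\end{lem}

\begin{proof}
The double point is the tangency. The two sheets are graphs over $(t,\xi)$ whose
$(\zeta,\eta)$-components differ by $(\delta,\p_\xi\delta)$. The Jacobian of this
difference at the tangency is $\p_t\delta\cdot\det\p^2_\xi\delta\ne0$. Let $n$ be
even. Then the Jacobian is negative. An orientation of $S^{n-1}$ induces opposite
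orientations of $\xi$-space on the two branches of a cusp, so the double point is
positive for the coordinate orientation $(t,\xi,\zeta,\eta)$. The symplectic
orientation is $(t,\zeta,\xi_1,\eta_1,\dots)$, which differs from it by
$(-1)^{n(n-1)/2}=(-1)^{n/2}$. Remark~\ref{rem:sign} contributes a further factor
$-1$.
\end{proof}

\subsection{Moving a loose sphere}
A connected Legendrian that has been stabilized in a Darboux chart of a contact
manifold $M$ is \emph{loose} in $M$ \cite{Mur}. We need no other examples, and
only the following form of Murphy's theorem.

\begin{thm}[\cite{Mur}]\label{thm:murphy}
Let $\Lambda'$ be a closed connected loose Legendrian in a contact manifold $M$
of dimension at least $5$. If a smooth isotopy takes $\Lambda'$ into an open set
$\Omega\subset M$, then so does a compactly supported contact isotopy of $M$.
\end{thm}

Indeed, the smooth isotopy lifts to a formal Legendrian isotopy, whose endpoint
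is formally isotopic within $\Omega$ to a loose Legendrian. Formally isotopic
loose Legendrians are Legendrian isotopic. These statements are Theorem 1.2 of
\cite{Mur} and the remarks surrounding it.

\begin{lem}\label{lem:move}
Let $Y$ be a contact manifold diffeomorphic to $S^{2n-1}$, let $U\subset Y$ be an
embedded $(n-1)$-sphere, and let $\Lambda'$ be a loose Legendrian sphere in
$Y\setminus U$. Let $\Omega\subset Y\setminus U$ be open. If some map
$S^{n-1}\to\Omega$ has the same linking number with $U$ as $\Lambda'$, then a
contact isotopy with compact support in $Y\setminus U$ takes $\Lambda'$ into
$\Omega$.
\end{lem}

\begin{proof}
By general position we may take the map to be an embedding, and $Y\setminus U$ is
$(n-2)$-connected. By the Hurewicz theorem and Alexander duality, the linking
number identifies $\pi_{n-1}(Y\setminus U)$ with $\Z$. So the two spheres are
homotopic in $Y\setminus U$. Homotopic embeddings of $S^k$ in a simply connected
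$(2k+1)$-manifold are isotopic when $k\ge2$ \cite{Hae}. Now apply
Theorem~\ref{thm:murphy} with $M=Y\setminus U$.
\end{proof}

\section{Cancelling double points with a conical point}\label{sec:cone}

Let $C\subset\C^n$ be the Lagrangian cone over $\Lambda$, parametrized by
\[
c\colon\R^n\to\C^n,\qquad c(rx)=r\ell_1(x)\quad(r\ge0,\ |x|=1).
\]
It coincides with $\R^n$ outside $\Sigma$, in particular in the half-space
$\{x_1\ge0\}$.

\subsection{Creating and smoothing the cone}
Using $s=\log|z|^2$, identify $\C^n\setminus0$ with the symplectization
$(\R\times S^{2n-1},d(e^s\alpha))$ and $\R^n\setminus0$ with $\R\times S^{n-1}$.
Let $R^t$ be the Reeb flow of $\alpha$ and put $h_t=\alpha(\p_t\ell_t)$. For a
smooth function $\tau\colon\R\to\R$ define
\[
G_\tau(s,x)=\bigl(s,\,R^{k(s,x)}(\ell_{\tau(s)}(x))\bigr),
\qquad k(s,x)=\tau'(s)\,h_{\tau(s)}(x).
\]
This is a form of the usual Lagrangian lift of a Legendrian homotopy, compare
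\cite[Lemma 4.2.5]{EG}. The map $G_\tau$ preserves the distance to the origin. It
is the inclusion of $\R^n$ where $\tau\le0$, and it equals $c$ where $\tau\ge1$.

\begin{lem}\label{lem:lift}
Every $G_\tau$ is a Lagrangian immersion. If $\eps>0$ is small and
$\tau(s)=\eps s+T$, with $T$ arbitrary, then $G_\tau$ has exactly one double
point. It is transverse, and has sign $\sigma$ if $n$ is even.
\end{lem}

\begin{proof}
The map preserves $s$, and it is an immersion for fixed $s$ because the Reeb
field is nowhere tangent to a Legendrian. It is Lagrangian because
$G_\tau^*(e^s\alpha)=e^s(k\,ds+dk)=d(e^sk)$. For $\tau=\eps s+T$, use
$t=\tau(s)$ as the first coordinate in source and target. The map becomes
$(t,x)\mapsto(t,R^{\eps h_t(x)}\ell_t(x))$, which is a $C^1$-small perturbation,
supported in $0\le t\le1$, of the trace in Lemma~\ref{lem:sign}.
\end{proof}

\subsection{Changing areas at the vertex}

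\begin{lem}\label{lem:area}
Every ball about $0\in\C^n$ supports a smooth function $H$, equal to $1$ near
$0$, whose Hamiltonian flow $\varphi^t$ satisfies
$\varphi^t(i\R^n)\cap C=\{0\}$ for all $t\in\R$.
\end{lem}

\begin{proof}
Write $z=(z',z_n)$ and consider the circle action
\[
\rho_t(z)=e^{it}z\quad(n\text{ even}),\qquad
\rho_t(z)=(e^{it}z',e^{2it}z_n)\quad(n\text{ odd}).
\]
Its orbits are the Hamiltonian orbits of a positive definite quadratic form $Q$.
Let $U=i\R^n\cap S^{2n-1}$ and let
\[
\Omega=\{z\in S^{2n-1}:\re\rho_t(z)\ne0\text{ for all }t\}
\]
be the open set of points whose orbit misses $U$. The linking number with $U$ of
a map $S^{n-1}\to S^{2n-1}\setminus U$ is the degree of its real part as a map to
$\R^n\setminus0$. Since $\Sigma$ misses $U$, the sphere $\Lambda$ is loose in the
complement of $U$ and has the same linking number as $\ell_0$, namely $1$.

We exhibit a map $x\mapsto z(x)/|z(x)|$ from $S^{n-1}$ to $\Omega$ with linking
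number $1$. Let $J$ be the standard complex structure on the real space $\R^n$ or
$\R^{n-1}$, whichever has even dimension, with $Je_1=e_2$. For even $n$ take
$z=x-iJx$, so that $\re\rho_t(z)=e^{tJ}x$. For odd $n$ take
\[
z'=x'-iJx'-\tfrac12(e_1+ie_2),\qquad z_n=x_n(x_1+ix_2).
\]
Then $\re(e^{it}z')=e^{tJ}x'-\frac12e^{-tJ}e_1$. If this vanishes, then
$|x'|=\frac12$ and $x_1+ix_2=\frac12e^{-2it}$, so that
$\re(e^{2it}z_n)=\frac12x_n\ne0$. Moreover the linear homotopy from
$\re z=(x'-\frac12e_1,\,x_1x_n)$ to $x-\frac12e_1$ has no zeros on $S^{n-1}$, so
the degree is $1$.

By Lemma~\ref{lem:move} some contactomorphism of $S^{2n-1}$, equal to the
identity near $U$, takes $\Lambda$ into $\Omega$. Its lift $\Psi$ to the
symplectization $\C^n\setminus0$ commutes with dilations and fixes
$i\R^n\setminus0$. Thus $Q\circ\Psi$ is positive and homogeneous of degree two,
and none of its Hamiltonian orbits meets both $C$ and $i\R^n$. Take
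$H=\chi(Q\circ\Psi)$, where $\chi$ equals $1$ near $0$ and has small support.
The flow of $H$ fixes the origin and preserves each of these orbits.
\end{proof}

\subsection{A model Whitney move}
Use the linear symplectic coordinates
\[
u=(x_1,y_2),\qquad v=(y_1,-x_2),\qquad w=(w_1,\dots,w_{n-2})=(z_3,\dots,z_n),
\]
and the primitive $\lambda_0=-v\cdot du+\frac12\im(\bar w\cdot dw)$ of the
symplectic form. We identify the isotropic plane $P=\{v=0,\ w=0\}$ with the
$u$-plane. For a curve $b\subset P$, let $N^*b$ be the set of $(u,v)$ with
$u\in b$ and $v$ normal to $b$ at $u$. If $a$ denotes the $u_1$-axis, then
$\R^n=N^*a\times\R^{n-2}$.

Let $b$ be a smooth convex curve consisting of the two rays
$\{0,1\}\times(-\infty,1]$ and an arc joining them in $\{u_2\ge1\}$. Let
$D\subset P$ be the convex bigon bounded by $a$ and $b$, with corners $0$ and
$e_1$. Choose a function $\theta(u_1)$ equal to $0$ for $u_1\le\frac13$ and to
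$\pi$ for $u_1\ge\frac23$. The map
\[
\Theta(u,v,w)=\bigl(u,\ v+\tfrac12|w_1|^2\nabla\theta,\
e^{i\theta}w_1,w_2,\dots,w_{n-2}\bigr)
\]
preserves $\lambda_0$ and fixes $P$ pointwise. For $m\in\Z$ put
\[
B_m=\Theta^m\bigl(N^*b\times i\R^{n-2}\bigr).
\]
This is an embedded Lagrangian in $\{x_1\ge0\}$ on which $\lambda_0$ vanishes. It
equals $i\R^n$ near $0$, and it meets $\R^n$, and hence $C$, only at the two
corners of $D$.

\emph{For odd $m$ the two intersections of $\R^n$ with $B_m$ have opposite
signs.} Indeed, $\R^n$ is the zero set of $(u_2,v_1,\im w)$, and these functions
are coordinates on $B_m$ near either corner. From one corner to the other, the
tangent and the normal of $b$ are both reversed and $w_1$ is multiplied by
$(-1)^m$. So the signs differ by the factor $(-1)^m$.

\begin{lem}\label{lem:model}
Let $m$ be odd and let $N$ be a neighborhood of $D$ in $\C^n$. Then $B_m$ can be
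made disjoint from $C$ by a Lagrangian isotopy which is supported in a disc of
$B_m$ and keeps that disc inside $N$.
\end{lem}

\begin{proof}
\emph{A Liouville domain.} Let $\Delta\subset P$ be a smooth convex disc that
contains $D$ in its interior and lies within distance $\eps$ of $D$. Let $W$ be
the convex domain obtained by slightly rounding the corners of
$\Delta\times\{|v|^2+|w|^2\le\eps^2\}$. Take $\eps<\frac18$ so small that
$W\subset N$. On $W\cap\Sigma$ we have $|z|<2|x_1|\le2\eps<\frac14$.

The curves $a$ and $b$ cross $\p\Delta$ transversely, in four distinct points. So
there is a vector field $V_1$ on $\Delta$ that is tangent to $a$ and $b$,
vanishes on $D$ and points outward along $\p\Delta$. Let $\chi=\chi(|u|)$ be a
nonincreasing function of $|u|$, equal to $1$ for $|u|\le\frac14$ and to $0$ for
$|u|\ge\frac12$, and set
\[
V=\tfrac12\chi u+\kappa(1-\chi)V_1,\qquad\kappa>0.
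\]
This field is also tangent to $a$ and $b$ and outward along $\p\Delta$. The
derivative of $\frac12\chi u$ is symmetric with eigenvalues at most $\frac12$,
so for small $\kappa$ the derivative $V'$ satisfies
$v\cdot V'v\le\frac34|v|^2$. The form $\lambda=\lambda_0+d(v\cdot V(u))$ has
Liouville field
\[
Z=V\cdot\p_u+\bigl(v-(V')^{T}v\bigr)\cdot\p_v+\tfrac12w\cdot\p_w .
\]
It satisfies $Z(|v|^2+|w|^2)\ge\frac12(|v|^2+|w|^2)$. Hence $Z$ points out of $W$
along the sphere $Y=\p W$, and the skeleton $K=\bigcap_{t>0}Z^{-t}(W)$ lies in
$P$. Here $Z^t$ denotes the flow of $Z$.

The function $v\cdot V$ vanishes on $\R^n$, where $v$ is normal to $a$. It also
vanishes on $B_m$: there $v$ is normal to $b$ unless $\frac13<u_1<\frac23$, and
on that part of $b$ we have $V=0$. So $\lambda$ vanishes on both Lagrangians,
which means that $Z$ is tangent to them. For $|u|\le\frac14$, and in particular
on $W\cap\Sigma$, we have $\lambda=\lambda_\st$ and $Z$ is radial. Therefore $Z$
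is tangent to $C$ as well.

\emph{The link.} The set $B=B_m\cap W$ is a disc, since before the rounding it
is a bundle of discs over the arc $b\cap\Delta$. Put $U=\p B$ and
$\Lambda'=C\cap Y$. Radial projection $S^{2n-1}\to Y$ takes $\Lambda$ to
$\Lambda'$ and is a contactomorphism within $\Sigma$, which misses $U$. So
$\Lambda'$ is loose in $Y\setminus U$, and is homotopic there to $\R^n\cap Y$.
Its linking number with $U$ is thus, up to sign, the intersection number of
$\R^n$ and $B_m$, which is zero.

\emph{The isotopy.} Complete $W$, $C\cap W$ and $B$ along the flow of $Z$ to
$\wh W$, $\wh C$ and $\wh B$. Then $\wh W\setminus K$ is the symplectization
$\R\times Y$, and
\[
\wh C\setminus K=\R\times\Lambda'.
\]
As $n+2<2n$, a generic small translate of $B_m$ misses $P$. Cut off the linear
Hamiltonian of this translation outside a neighborhood of $K$ in the interior of
$W$. Its flow moves $\wh B$ to a Lagrangian $B'\subset\R\times Y$ which outside
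$W$ is still the cylinder over $U$. The projection of $B'$ to $Y$ is compact,
contains $U$, and has measure zero. Its complement $\Omega$ is therefore a
nonempty open subset of $Y\setminus U$.

Apply Lemma~\ref{lem:move} with a constant map to $\Omega$. We get a contact
isotopy, fixed near $U$, that takes $\Lambda'$ into $\Omega$. Let $\Psi_t$ be its
lift to $\R\times Y$. The isotopy $\Psi_t^{-1}(B')$ is stationary on the
cylindrical end, and $\Psi_1^{-1}(B')$ misses both $K$ and $\R\times\Lambda'$.

Altogether we have a Lagrangian isotopy $j_t\colon\wh B\to\wh W$ of the
inclusion, supported in $B$, with $j_1(\wh B)\cap\wh C=\emptyset$. The flow of
$Z$ preserves $\wh B$ and $\wh C$, so $Z^{-T}\circ j_t\circ Z^T$ has the same
properties for $T>0$. For large $T$ its moving part stays in the interior of $W$.
\end{proof}

\subsection{Cancellation of a pair}
To transfer the model to $X$ we use three classical facts. The first two are
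forms of the Darboux--Weinstein theorem \cite{We}. The third is a case of the
relative $h$-principle of Gromov and Lees for Lagrangian immersions, see
\cite[\S3.4.2]{Gr}, \cite{Le} and \cite[Chapter 16]{EMi}. Below,
$\Pi\subset\C^n$ is a Lagrangian submanifold.

\begin{enumerate}
\item[(F1)] At a transverse double point, a Darboux chart identifies the two
sheets with any given pair of transverse Lagrangian planes. The orientation of
one sheet can be prescribed.
\item[(F2)] A Lagrangian immersion $\Pi\to X$ extends to a symplectic immersion
of a neighborhood of $\Pi$. If an extension is already given near a compact
subset of $\Pi$, its germ along that subset can be kept.
\item[(F3)] Let $D\subset\Pi$ be a $2$-disc and let $h$ be a Lagrangian immersion
into $X$ of a neighborhood of $\p D$ in $\Pi$. Suppose that $h|_{\p D}$ extends
to a map $D\to X$ of symplectic area zero, and that $dh|_{\p D}$ extends to a
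Lagrangian monomorphism $T\Pi|_D\to TX$ covering this map. Then the germ of $h$
along $\p D$ extends to a Lagrangian immersion of a neighborhood of $D$ in $\Pi$.
\end{enumerate}

Fix a chart of $L$ centered at a point $o$, and a Darboux chart of $X$ centered
at a point which we call the vertex. A \emph{conical immersion} is a proper map
$g\colon L\to X$ that equals $c$ near $o$ in these charts, is a Lagrangian
immersion elsewhere, and is an embedding outside a compact set. It is
\emph{generic} if $o$ is the only preimage of the vertex and all
self-intersections are transverse double points. A \emph{deformation} of $g$ is a
finite sequence of Lagrangian regular homotopies, each compactly supported in a
disc of $L\setminus\{o\}$.

\begin{prop}\label{prop:cancel}
Let $X$ be simply connected and let $p\ne q$ be double points of a generic
conical immersion $g$. In the signed case assume that their signs are opposite.
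Then $g$ can be deformed to a generic conical immersion whose double points are
those of $g$ other than $p$ and $q$.
\end{prop}

\begin{proof}
Let $p_1,p_2$ and $q_1,q_2$ be the preimages of $p$ and $q$. All arcs in $L$ are
chosen embedded, with interiors that avoid $o$ and the preimages of double
points. We keep the name $g$ as the map is deformed.

\emph{Step 1: slide $p$ to the vertex.} Join $o$ to $p_1$ by an arc that starts
along the positive $x_1$-axis. By (F1) and (F2), the germ of the chart at the
vertex extends along this arc to a chart on a neighborhood of the segment
$[0,e_1]$, in which $g(L)$ is $C\cup(e_1+i\R^n)$. Choose a nonincreasing function
$\chi(r)$, equal to $1$ near $0$ and to $0$ for $r\ge\eps$, with
$|r\chi'(r)|\le\eps$. Move the second sheet through the Lagrangian graphs
\[
x=e_1-t\,\nabla\bigl(y_1\chi(|y|)\bigr),\qquad0\le t\le1.
\]
The moving part stays within $2\eps$ of the segment, hence in the chart if $\eps$
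is small. On these graphs $x_1=1-t\chi-t\chi'y_1^2/|y|\ge0$, so they meet $C$
only at $y=0$. At the end $g(p_2)$ is the vertex, and near the vertex $g(L)$ is
$C\cup i\R^n$. We compute the sign of this intersection by replacing $c$ with the
inclusion of $\R^n$. In the signed case it is the sign that $p$ had.

\emph{Step 2: find a Whitney loop of area zero.} Choose disjoint arcs $\gamma_1$
from $o$ to $q_1$, starting along the positive $x_1$-axis, and $\gamma_2$ from
$p_2$ to $q_2$. Orient a neighborhood of each arc. The first neighborhood meets
the second at the vertex and at $q$, and we can arrange that the two signs are
opposite. In the signed case this is the hypothesis. If $n$ is odd and $L$ is
orientable, exchange $q_1$ and $q_2$ if necessary. If $L$ is not orientable,
reroute $\gamma_2$ along an orientation-reversing loop if necessary.

The loop $g(\gamma_1)\cup g(\gamma_2)$ bounds a map of a disc into $X$. Take $H$
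from Lemma~\ref{lem:area}, supported in a ball where $g(L)$ is $C\cup i\R^n$, and
apply its flow for time $t$ to the sheet $i\R^n$ alone. No double point is
created, and nothing changes near the vertex or near $q$. Since $H$ equals $1$ at
one end of $\gamma_2$ and $0$ at the other, this arc sweeps out symplectic area
$\pm t$. For a suitable $t\in\R$ the loop therefore bounds a disc of area zero.

\emph{Step 3: identify a neighborhood of the loop with the model.} At the corner
$0$ of $D$ use the chart at the vertex. At the corner $e_1$ use (F1) to identify
$\R^n$ and $B_1$ with the sheets through $q_1$ and $q_2$. After bending the arcs
near their ends, we extend these identifications of sheets along the two sides of
$D$, sending the straight side to $\gamma_1$ and the curved side to $\gamma_2$.
The only obstruction along an arc is the agreement of orientations at its ends.
For $\gamma_1$ we secure this by the choice in (F1). It then holds for
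$\gamma_2$, because the two intersection signs are opposite both in the model and
in $X$. By (F2) we obtain a symplectic embedding $\phi$ of a neighborhood of
$\p D$ into $X$, in which $g(L)$ is $C\cup B_1$.

Trivialize $TX$ symplectically over the disc of Step 2. Then $d\phi|_{\p D}$
defines a class in $\pi_1(Sp(2n))=\Z$. The map $\Theta^2$ is the identity near
both corners, and along the curved side its differential rotates $w_1$ once and
fixes the other coordinates. Replace $\phi$ by $\phi\circ\Theta^{-2j}$ near the
curved side only. This leaves $\phi|_{\p D}$ unchanged, changes the class by
$\pm j$, and replaces $B_1$ by $B_m$ with $m=1+2j$. Choose $j$ so that the class
vanishes.

\emph{Step 4: fill in the disc.} Now (F3) applies to the restriction of $\phi$
to the Lagrangian plane $\Pi=\{v=0,\ \im w=0\}\supset D$. Together with (F2), it
extends the germ of $\phi$ along $\p D$ to a symplectic immersion of a
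neighborhood of $D$ in $\C^n$. Precompose this with a generic small Hamiltonian
diffeomorphism supported away from $\p D$. Such diffeomorphisms move distinct
interior points of $D$ independently in all directions. Since $2+2<2n$ and
$2+n<2n$, transversality makes $\phi|_D$ injective and makes the image of the
interior of $D$ disjoint from $g(L)$; near $\p D$ both properties held already.

So $\phi$ embeds some neighborhood $N$ of $D$, and in this chart $g(L)$ is
$(C\cup B_m)\cap N$, with $m$ odd. Lemma~\ref{lem:model} moves the second sheet
off $C$, vertex included, and creates no other intersection.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

After a small perturbation $f$ is self-transverse. Choose $o\in L$ that is not a
preimage of a double point, and charts centered at $o$ and $f(o)$ in which $f$ is
the inclusion $\R^n\subset\C^n$ on a ball $\{s\le s_0\}$. If $\tau$ vanishes for
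$s\ge s_0-1$, let $f^\tau$ be the map obtained from $f$ by substituting $G_\tau$
on this ball, with $f^\tau(o)=f(o)$.

Choose such a function $\tau_0$ with $\tau_0=2$ for $s\le s_0-2$. Then
$f^{\tau_0}$ is a conical immersion. Deform it slightly to be generic, and apply
Proposition~\ref{prop:cancel} as long as possible. We reach a generic conical
immersion $g$. In the signed case all its double points have the same sign, and
in the unsigned case it has at most one.

Pick $s_1<s_0-2$ such that the whole deformation is stationary on the ball
$E=\{s\le s_1\}\subset L$, and such that $E$ is the full preimage under $g$ of
the corresponding ball in $X$. Change $\tau_0$ on $\{s<s_1-1\}$ to a function
$\tau_1$ that equals $\eps s+T$ on some half-line $(-\infty,s_2]$ and is at least
$1$ on $[s_2,s_1]$, with $\eps$ as in Lemma~\ref{lem:lift}. Since $\tau_1<0$ near
$o$, the maps $f^{t\tau_1}$, $0\le t\le1$, are smooth. They form a Lagrangian
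regular homotopy, supported in a disc, from $f$ to $f^{\tau_1}$. The latter
differs from $f^{\tau_0}$ only inside $E$, so we may continue with the
deformation above, which takes place outside $E$.

The result is a Hamiltonian regular homotopy from $f$ to a self-transverse
immersion $f_1$. By Lemma~\ref{lem:lift}, the double points of $f_1$ are those of
$g$ and one more, which in the signed case has sign $\sigma=-(-1)^{n/2}$. Also
$I(f_1)=I(f)$. In the unsigned case $\SI(f_1)$ is therefore the element of
$\{1,2\}$ with parity $I(f)$. In the signed case the signs of the double points
of $g$ are equal and add up to $I(f)-\sigma$, so
\[
\SI(f_1)=|I(f)-\sigma|+1=
\begin{cases}
|I(f)|&\text{if }(-1)^{n/2}I(f)<0,\\
|I(f)|+2&\text{if }(-1)^{n/2}I(f)\ge0.
\end{cases}
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
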